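\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\pl}{\partial}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\newcommand{\T}{\mathcal{T}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Uniform Regularity for Incompressible MHD Equations\\ in a Curved Domain by Weighted Energy Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the incompressible MHD equations in a bounded three-dimensional domain with Navier-slip and perfectly conducting boundary conditions, we give a short proof of the uniform conormal and Lipschitz estimates of Du and Luo, and of the resulting vanishing dissipation limit. All the bounds come from one $L^2$ estimate for the vorticity and the current, used with a one-parameter family of weights. No fundamental solution or maximum principle is needed. The proof only requires the viscosity and the magnetic diffusivity to be comparable, so it covers every fixed magnetic Prandtl number.
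\end{abstract}

\section{Introduction}

This paper concerns the incompressible MHD system
\begin{equation}\label{mhd}
\left\{\begin{aligned}
&\pl_tu+u\cdot\nabla u+\nabla p=(\curl B)\times B+\mu\Delta u,\\
&\pl_tB-\curl(u\times B)=-\nu\curl\curl B,\\
&\dv u=\dv B=0
\end{aligned}\right.
\end{equation}
for a velocity $u$ and a magnetic field $B$ in a bounded domain $\Omega\subset\mathbb R^3$. Let $n$ be the outer unit normal, $Su$ the symmetric part of $\nabla u$, and $\alpha$ a real constant. We impose the Navier-slip and perfectly conducting conditions
\begin{equation}\label{bc}
u\cdot n=0,\quad (Su\,n)_\tau=-\alpha u_\tau,\qquad B\cdot n=0,\quad(\curl B)\times n=0\qquad\text{on }\pl\Omega,
\end{equation}
where $\tau$ marks the tangential part, and the initial condition
\begin{equation}\label{ic}
U|_{t=0}=U_0,\qquad U:=(u,B).
\end{equation}
The dissipation coefficients are only assumed to satisfy, for some fixed $\sigma\ge1$,
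\begin{equation}\label{munu}
0<\mu\le\sigma,\qquad \sigma^{-1}\le\nu/\mu\le\sigma .
\end{equation}
The goal is to bound $U$ independently of $\mu,\nu$, strongly enough to pass to the \emph{ideal system}, that is, \eqref{mhd} with $\mu=\nu=0$ and with $u\cdot n=B\cdot n=0$ on $\pl\Omega$.

For flat boundaries and $\alpha=0$, uniform $H^3$ bounds are due to Xiao, Xin and Wu \cite{XXW}, following \cite{XX07}. In general there is a boundary layer of width $\sqrt\mu$ (Iftimie and Sueur \cite{IS}), and only one normal derivative can be expected to stay bounded. Masmoudi and Rousset \cite{MR} obtained such a bound for the Navier--Stokes equations in conormal spaces. They estimate in turn the velocity, its normal derivative, the pressure and the Lipschitz norm, the last by means of the fundamental solution of a scalar convection--diffusion equation. In the half-space, Ayd\i n and Kukavica \cite{AK} lowered the regularity required of the data.

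Li and Zhang \cite{LZ} carried the scheme of \cite{MR} over to MHD with $\mu=\nu$ and Navier conditions on both fields. In that case the sum and the difference of the vorticity and the current decouple at leading order. Du and Luo \cite{DL} treated \eqref{mhd}--\eqref{ic} for coefficients depending on $\epsilon\in(0,1)$ with
\begin{equation}\label{DLcond}
\mu,\nu\ge\epsilon,\qquad \mu,\nu\to0\ \text{ as }\epsilon\to0,\qquad|\mu-\nu|\le C\epsilon^{5/4}.
\end{equation}
Now the decoupling leaves an error $(\nu-\mu)\Delta\curl B$. This error is responsible for the exponent $5/4$ and for a second round of estimates, on $\pl_tU$. We prove their theorems without decoupling the system.

Let $\Omega$ be of class $C^{m+2}$. Fix $\rho\in C^{m+2}(\overline\Omega)$, positive in $\Omega$ and equal to the distance to $\pl\Omega$ near $\pl\Omega$, and extend the normal by $n=-\nabla\rho$. The vector fields tangent to $\pl\Omega$ are generated by
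\[
Z_i=\pl_i-n_i\,n\cdot\nabla,\qquad Z_{3+i}=\rho\,\pl_i,\qquad i=1,2,3 .
\]
Write $Z^I$ for a product of $|I|$ of them, and $\|\cdot\|$, $\ip\cdot\cdot$ for the norm and inner product of $L^2(\Omega)$. Put
\[
\|f\|_k^2=\sum_{|I|\le k}\|Z^If\|^2,\qquad\|f\|_{k,\infty}=\sum_{|I|\le k}\|Z^If\|_{L^\infty},\qquad H^k_{co}=\{f:\|f\|_k<\infty\}.
\]
For $k\le m$, the local generators used in \cite{DL,MR} give equivalent norms. The quantity to be bounded is
\[
M_m(t)=\sup_{[0,t]}\Big\{1+\|U\|_m^2+\|\nabla U\|_{m-1}^2+\|\nabla U\|_{1,\infty}^2+\|\pl_tU\|_4^2+\|\nabla\pl_tU\|_3^2\Big\},
\]
where $\pl_tU(0)$ is computed from $U_0$ by the equations.

\begin{thm}\label{thm1}
Let $m\ge5$ and let $\Omega$ be a bounded $C^{m+2}$ domain. Let $U_0\in H^2(\Omega)$ be divergence free and satisfy \eqref{bc}, and suppose $M_m(0)<\infty$ for some pair $\mu,\nu>0$. There are $T>0$ and $C$ such that, for all $\mu,\nu$ satisfying \eqref{munu}, the problem \eqref{mhd}--\eqref{ic} has a unique solution on $[0,T]$ with $M_m(T)<\infty$, and
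\begin{equation}\label{main}
M_m(T)+\mu\int_0^T\big(\|\nabla U\|_m^2+\|\nabla^2U\|_{m-1}^2\big)\,dt\le C .
\end{equation}
\end{thm}

\begin{thm}\label{thm2}
Under the same assumptions, the ideal system has a unique solution $U^0$ on $[0,T]$ with initial value $U_0$ and $M_m(T)<\infty$. The solutions of Theorem \ref{thm1} satisfy
\[
\sup_{[0,T]}\|U-U^0\|\le C\mu^{1/2},\qquad\sup_{[0,T]}\|U-U^0\|_{L^\infty}\le C\mu^{1/5}.
\]
\end{thm}

\begin{rmk}\label{rmk}
These statements contain Theorems 1.1 and 1.2 of \cite{DL}, where $m\ge6$. Indeed, \eqref{DLcond} gives $\epsilon\le\mu$ and $|\mu-\nu|\le C\min(\mu,\nu)$, hence \eqref{munu}, the small coefficients being understood to stay bounded for $0<\epsilon<1$. The requirement that $U_0$ lie in $H^2$ and satisfy all of \eqref{bc} is not displayed in \cite{DL}. It is no restriction, since it follows from the existence of a single solution with $M_m(T)<\infty$; see Section \ref{sec4}. As in \cite[Theorem 1.1]{DL}, the datum is fixed, and $T$ and $C$ depend on it.
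\end{rmk}

The idea of the proof is to reach $L^\infty$ through $L^2$. Set
\begin{equation}\label{weight}
\ell=\sqrt{\mu/\sigma},\qquad\psi_\lambda=\frac{\sqrt\lambda}{\lambda+\rho},\qquad\|f\|_{k;\lambda}^2=\sum_{|I|\le k}\|\psi_\lambda Z^If\|^2\qquad(\ell\le\lambda\le1).
\end{equation}
Integration against $\psi_\lambda^2$ controls the average over the layer $\rho\simeq\lambda$. After this layer is rescaled to unit width, conormal derivatives become ordinary ones, and Sobolev's inequality gives
\begin{equation}\label{key}
\|f\|_{L^\infty}\le C\Big(\sup_{\ell\le\lambda\le1}\|f\|_{2;\lambda}+\ell\,\|\nabla f\|_{1;\ell}\Big).
\end{equation}
The two terms on the right are a weighted energy and its dissipation. Moreover, the weights are harmless in an energy estimate. For the transport terms this is because $u$ and $B$ are tangent to $\pl\Omega$, and for the diffusion it is because $\lambda\ge\ell$. An energy estimate applies to the coupled system as it stands, whether or not $\mu$ is close to $\nu$.

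Thus one linear estimate (Lemma \ref{lin}) yields the conormal, Lipschitz and time derivative bounds together. We apply it to the whole vorticity rather than to its tangential part. A div--curl estimate then replaces both the conormal estimate of $U$ and the Neumann problems for the pressure.

Several ingredients are borrowed. The correction of the vorticity that makes its boundary condition homogeneous, and the treatment of $u\cdot\nabla$ by Hardy's inequality, come from \cite{MR}. The use of Hodge theory for slip conditions follows \cite{XX07,XXW,XX13}, and appears also in \cite{DL}. Regularity is justified by Nirenberg's difference quotients \cite{Ni}. The supremum over $\lambda$ is an analogue, in the variable $\log\rho$, of Kato's uniformly local norms \cite{Ka}; we do not know of an earlier use of it for this problem.

\section{Preliminaries}

Constants implied by $\lesssim$ and $\simeq$ depend only on $\Omega,m,\alpha,\sigma$. In particular $\mu\simeq\nu\simeq\ell^2\le1$. We always take $\lambda\in[\ell,1]$ and $0\le k\le m$, and we write $Df=(f,\nabla f)$. Note that $\|f\|_{k;1}\simeq\|f\|_k$, that $\psi_\lambda\le\ell^{-1/2}$, and that
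\begin{equation}\label{psi}
|\nabla\psi_\lambda|\lesssim\frac{\psi_\lambda}{\ell+\rho},\qquad|Z_r\psi_\lambda|\lesssim\psi_\lambda .
\end{equation}
For every vector field $v$,
\begin{equation}\label{vgrad}
v\cdot\nabla=\sum_{i=1}^3\Big(v_iZ_i+\frac{v\cdot n}{\rho}\,n_iZ_{3+i}\Big).
\end{equation}
Hence $[Z_r,Z_s]$ is a combination of $Z_1,\dots,Z_6$ with $C^{m-1}$ coefficients. Also $[\pl_i,Z_r]$ is a combination of the $\pl_j$ with $C^m$ coefficients, so $\nabla$ may stand on either side of $Z^I$ in our norms, and $\|f\|_{k+1}\lesssim\|Df\|_k$. In a collar $0<z<z_0$ we use the coordinates $x=y-zn(y)$, $y\in\pl\Omega$, in which $\rho=z$. There $\pl_y$ and $z\pl_z$ are combinations of the $Z_r$.

\subsection{Gagliardo--Nirenberg--Moser type inequality}

The unweighted form of the next inequality is in \cite{Gu}. The usual proof tolerates our weights.

\begin{prop}\label{moser}
If $|I|+|J|\le k$, then
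$\|\psi_\lambda\,Z^If\,Z^Jg\|\lesssim\|f\|_{L^\infty}\|g\|_{k;\lambda}+\|g\|_{L^\infty}\|f\|_{k;\lambda}$.
\end{prop}

\begin{proof}
We may assume $|I|+|J|=k\ge1$. After mollifying, in the variables $(y,\log z)$ near the boundary, we may also assume that all norms below are finite. Take $L^p$ norms with respect to $\psi_\lambda^2dx$ and let $A_j=\max_{|I'|\le j}\|Z^{I'}f\|_{L^{2k/j}}$. Let $0<j<k$, $p=2k/j$, $Z=Z_r$, and $w=Z^{I'}f$ with $|I'|<j$. Since $Z$ is tangent to $\pl\Omega$, integration by parts, \eqref{psi} and H\"older's inequality give
\[
\|Zw\|_{L^p}^p\lesssim\int|w|\,\big(|Z^2w|+|Zw|\big)\,|Zw|^{p-2}\psi_\lambda^2\,dx\lesssim A_{j-1}A_{j+1}\|Zw\|_{L^p}^{p-2}.
\]
Also $\|f\|_{L^p}^2\le A_{j-1}A_{j+1}$. Thus $A_j^2\lesssim A_{j-1}A_{j+1}$, whence $A_j\lesssim A_0^{1-j/k}A_k^{j/k}$. Use this for $f$ and $g$, and apply H\"older's and Young's inequalities.
\end{proof}

\subsection{Anisotropic Sobolev embedding}

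\begin{prop}\label{sob}
Inequality \eqref{key} holds with $C$ independent of $\ell\in(0,1]$.
\end{prop}

\begin{proof}
For a function $g(y,s)$ on the product of $\pl\Omega$ and a fixed interval,
\begin{equation}\label{unit}
\|g\|_{L^\infty}\lesssim\sup_s\|g\|_{H^{3/2}(\pl\Omega)}\lesssim\|g\|_{L^2_sH^2_y}+\|\pl_sg\|_{L^2_sH^1_y},
\end{equation}
because $|\pl_s\|g\|_{H^{3/2}}^2|\lesssim\|g\|_{H^2}\|\pl_sg\|_{H^1}$. Take $g(y,s)=f(y,\lambda s)$. For $s<z_0$ we have $dy\,ds\simeq\psi_\lambda^2dx$.

On $z_0/2<s<z_0$ we have $\pl_s=s^{-1}z\pl_z$, so the right side of \eqref{unit} is $\lesssim\|f\|_{2;\lambda}$. As $\lambda$ varies, these layers cover $z_0\ell/2<z<z_0$. For $\lambda=\ell$ and $0<s<z_0$ we use $\pl_s=\ell\pl_z$ instead, and get the bound $\|f\|_{2;\ell}+\ell\|\nabla f\|_{1;\ell}$. Outside the collar, the embedding $H^2\subset L^\infty$ gives $|f|\lesssim\|f\|_{2;1}$.
\end{proof}

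\subsection{Trace and Hardy estimates}

\begin{prop}\label{trace}
We have $\|f\|_{k;\lambda}\lesssim\|Df\|_k$. If $f=0$ on $\pl\Omega$, then also
\[
\|f/\rho\|_{k;\lambda}\lesssim\|Df\|_{k;\lambda},\qquad\|f/\rho\|_{k,\infty}\lesssim\|Df\|_{k,\infty}.
\]
\end{prop}

\begin{proof}
Since $Z_r\rho/\rho\in C^{m+1}$, the function $Z^I(f/\rho)$ is a combination of the $(Z^Jf)/\rho$, $|J|\le|I|$, with bounded coefficients. Each $Z^Jf$ vanishes on $\pl\Omega$ if $f$ does. So we may take $k=0$. As $\psi_\lambda\le1/\rho$, only the collar matters. The first bound follows from $\int_0^\infty\lambda(\lambda+z)^{-2}dz=1$ and the trace inequality $\sup_z\|f(\cdot,z)\|_{L^2(\pl\Omega)}\lesssim\|Df\|$. The third is the mean value theorem. Finally, $\psi_\lambda$ decreases in $z$, so
\[
\psi_\lambda(z)\frac{|f(y,z)|}{z}\le\frac1z\int_0^z\psi_\lambda(s)\,|\pl_zf(y,s)|\,ds,
\]
and the second bound is Hardy's inequality.
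\end{proof}

\subsection{Hodge type estimates}

We quote one classical fact \cite[Section 2]{ABDG}. Let $s\in\{1,2,3\}$. If $v\in L^2$, if $\curl v,\dv v\in H^{s-1}$, and if either $v\cdot n=0$ or $v\times n=0$ on $\pl\Omega$, then $v\in H^s$ and
\begin{equation}\label{hodge0}
\|v\|_{H^s}\lesssim\|\curl v\|_{H^{s-1}}+\|\dv v\|_{H^{s-1}}+\|v\| .
\end{equation}
Set
\[
H=\{v\in L^2:\dv v=0,\ v\cdot n|_{\pl\Omega}=0\},\qquad V=\{v\in H^1:v\times n|_{\pl\Omega}=0\},
\]
and let $P$ be the orthogonal projection onto $H$. Then $\curl Pv=\curl v$ and $\curl V\subset H$. By \eqref{hodge0}, $P$ is bounded on $H^1$.

To keep both boundary conditions under differentiation, we add a skew-symmetric matrix to $Z_r$:
\[
L_rv=Z_rv+\Sigma_rv,\qquad\Sigma_rv=(Z_rn\cdot v)\,n-(n\cdot v)\,Z_rn .
\]
Here $\Sigma_r\in C^m$, so the products $L^I$ may replace the $Z^I$ in the norms of $v$ and of $Dv$. Drop the index $r$. Let $\Phi_h$ be the flow of $Z$, and let $R_h(x)$ be the orthogonal matrices with $\pl_hR_h=R_h(\Sigma\circ\Phi_h)$, $R_0=\mathrm{Id}$. The difference quotients of $Z$ and $L$ are
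\[
Z^{(h)}v=(v\circ\Phi_h-v)/h,\qquad L^{(h)}v=(R_h\,v\circ\Phi_h-v)/h,\qquad0<h\le1 .
\]
On $\pl\Omega$ we have $Ln=0$, hence $R_h\,n\circ\Phi_h=n$. Therefore $L^{(h)}$ and its adjoint $L^{(h)*}$ preserve each of the conditions $v\cdot n=0$ and $v\times n=0$. The difference quotients and their adjoints map $H^1_{co}$ to $L^2$ uniformly in $h$, and the chain rule gives
\begin{equation}\label{dq}
\|\nabla L^{(h)}v-Z^{(h)}\nabla v\|+\|\nabla L^{(h)*}v-Z^{(h)*}\nabla v\|\lesssim\|Dv\| .
\end{equation}

\begin{prop}\label{hodge}
If $v\in H$ and $\curl v\in H^k_{co}$, then $\|Dv\|_k\lesssim\|\curl v\|_k+\|v\|$.
\end{prop}

\begin{proof}
We show by induction that, in addition, $L^Iv\cdot n=0$ on $\pl\Omega$ for $|I|\le k$. The case $k=0$ is \eqref{hodge0}. Let $k\ge1$ and $w=L^Jv\in H^1$ with $|J|=k-1$. Commuting derivatives,
\[
\|\curl w\|_1+\|\dv w\|_1+\|Dw\|\lesssim\|\curl v\|_k+\|Dv\|_{k-1}.
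\]
By \eqref{hodge0} and \eqref{dq}, the left side bounds the tangent fields $L^{(h)}w$ in $H^1$. Let $h\to0$.
\end{proof}

\section{A priori Estimates}

Put $W=DU=(U,\nabla U)$ and
\[
\tn f_\lambda^2=\|f\|_{m-1}^2+\|\pl_tf\|_3^2+\|f\|_{3;\lambda}^2+\|\pl_tf\|_{2;\lambda}^2 .
\]
Up to constants, the four terms are $\|\pl_t^if\|_{k;\lambda'}^2$ for
\begin{equation}\label{list}
(i,k,\lambda')=(0,m-1,1),\quad(1,3,1),\quad(0,3,\lambda),\quad(1,2,\lambda).
\end{equation}
Let $X_k$ be the space of $f\in C([0,T];H^k_{co})$ with $\nabla f\in L^2(0,T;H^k_{co})$. We call a solution \emph{regular} if $W\in X_{m-1}$ and $\pl_tW\in X_3$.

\begin{thm}\label{apriori}
Assume $m\ge5$ and \eqref{munu}. For a regular solution of \eqref{mhd}, \eqref{bc} on $[0,T]$, $T\le1$, let
\[
Y(t)=1+\sup_{\ell\le\lambda\le1}\Big\{\sup_{[0,t]}\tn W_\lambda^2+\ell^2\int_0^t\tn{\nabla W}_\lambda^2\,ds\Big\}.
\]
There is $C_1=C_1(\Omega,m,\alpha,\sigma)\ge1$ such that, for $0\le t\le T$,
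\begin{equation}\label{Y}
Y(t)\le C_1\big(Y(0)+\sqrt t\,Y(t)^{3/2}\big),\qquad\|W(t)\|_{1,\infty}^2\le C_1Y(T)/T .
\end{equation}
\end{thm}

Below, $\curl$, $\dv$, $P$ and $L_r$ act on both members of a pair of vector fields, and $H,V$ also denote spaces of pairs. The letter $c$ stands for matrix functions, varying from term to term, that are bounded in $C^{m-1}(\overline\Omega)$ uniformly in $\mu,\nu$.

\subsection{Conormal energy estimates}

Let $\kappa(v_1,v_2)=(\mu v_1,\nu v_2)$ and
\[
\T(v_1,v_2)=(B\cdot\nabla v_2-u\cdot\nabla v_1,\ B\cdot\nabla v_1-u\cdot\nabla v_2).
\]
Differentiating $u\cdot n=0$ along $\pl\Omega$ gives $(\curl u)\times n=2(Su\,n)_\tau+2(\nabla n)u$. So, for $U\in H\cap H^2$, the conditions \eqref{bc} say exactly that $\eta\in V$, where
\[
\eta=\curl U-KU,\qquad KU=\big(2n\times((\nabla n)u-\alpha u),\ 0\big),\qquad K\in C^m .
\]
System \eqref{mhd} is equivalent to $\pl_tU=P(\T U-\kappa\curl\curl U)$. Here $P$ has no effect on the second component, since $u\times B$ and $\curl B$ lie in $V$. As $\curl\eta\in H$, this reads
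\begin{equation}\label{Ut}
\pl_tU=-\kappa\curl\eta+PF,\qquad F=\T U-\kappa\curl(KU).
\end{equation}
We have $\curl\T U=\T\eta+Q$, where $Q$ is a quadratic form in $W$ with $C^{m-1}$ coefficients. Define
\[
a(v,\phi)=\ip{\kappa\curl v}{\curl\phi}+\ip{\kappa\dv v}{\dv\phi}.
\]
Since $\dv\curl U=0$, for $\phi\in V$ we have
\begin{equation}\label{ell}
-\ip{\kappa\Delta\curl U}\phi=a(\curl U,\phi)=a(\eta,\phi)-\ell^2\ip G{D\phi},
\end{equation}
where $G=cW$ comes from the term $a(KU,\phi)$. Taking the curl of the system, we find that $v=\eta$ solves
\begin{equation}\label{L}
\frac d{dt}\ip v\phi+a(v,\phi)=\ip f\phi+\ell^2\ip g{D\phi}\qquad\text{for all }\phi\in V,
\end{equation}
with
\begin{equation}\label{fg}
f=\T\eta+Q-K\pl_tU,\qquad g=G .
\end{equation}

By a solution of \eqref{L} with $f,g\in L^2L^2$ we mean $v\in C([0,T];L^2)\cap L^2V$. Recall that $v\in L^2V$ and $\pl_tv\in L^2V'$ imply continuity in $L^2$ and justify the energy identity \cite{LM}.

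\begin{lem}\label{lin}
Let $k\le m-1$, and let $v$ solve \eqref{L} with $v(0)\in H^k_{co}$ and $g\in L^2H^k_{co}$.

\emph{(i)} If $k\ge1$ and $f\in L^2H^{k-1}_{co}$, then $v\in X_k$.

\emph{(ii)} If $f\in L^2H^k_{co}$, then
\[
\|v(t)\|_{k;\lambda}^2+\ell^2\!\int_0^t\!\|Dv\|_{k;\lambda}^2\lesssim\|v(0)\|_{k;\lambda}^2+\int_0^t\!\Big(\|(v,g)\|_{k;\lambda}^2+\sum_{|I|\le k}\big|\ip{L^If}{\psi_\lambda^2L^Iv}\big|\Big).
\]
\end{lem}

\begin{proof}
Write $\psi=\psi_\lambda$. For $w\in V$, expanding the products and using \eqref{hodge0} and $\ell|\nabla\psi|\lesssim\psi$ gives
\begin{equation}\label{coer}
a(w,\psi^2w)=a(\psi w,\psi w)-\ip{\kappa w}{|\nabla\psi|^2w}\ge\gamma\ell^2\|\psi Dw\|^2-C\|\psi w\|^2,
\end{equation}
with $\gamma>0$ and $C$ independent of $\mu,\nu,\lambda$. The same holds with $\psi=1$.

(i) Let $k=1$. Using $L^{(h)*}\phi$ as test function, we see that $L^{(h)}v$ satisfies \eqref{L} with the right side
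\[
\ip f{L^{(h)*}\phi}+\ell^2\ip g{DL^{(h)*}\phi}+a(L^{(h)}v,\phi)-a(v,L^{(h)*}\phi).
\]
The form $a$ has constant coefficients, so by \eqref{dq} this is $\lesssim(\|f\|+\|g\|_1+\|Dv\|)\|D\phi\|$. The energy identity bounds $L^{(h)}v$ in $L^2V$, and hence its time derivative in $L^2V'$, uniformly in $h$. So each $L_rv$ lies in $C([0,T];L^2)\cap L^2V$, and $v\in X_1$.

If $f\in L^2H^1_{co}$, we can also test \eqref{L} with $L^*\phi$, for $\phi$ in the dense subspace $V\cap H^2$ of $V$. Since $DL^*\phi=Z^*D\phi+cD\phi$ and $Z\nabla v=\nabla Lv+cDv$, we find that
\begin{equation}\label{derived}
Lv\ \text{ solves \eqref{L} with }(f,g)\text{ replaced by }(Lf,\ Zg+cg+cDv).
\end{equation}
For $k\ge2$, apply the case $k-1$ first to $v$ and then, by \eqref{derived}, to each $L_rv$.

(ii) By iterating \eqref{derived}, $v_I=L^Iv$ solves \eqref{L} with data $(L^If,g_I)$, where
\[
\|\psi g_I\|\lesssim\|g\|_{k;\lambda}+\sum_{|J|<|I|}\|\psi Dv_J\| .
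\]
Test with $\psi^2v_I$. By \eqref{psi},
$\ell^2|\ip{g_I}{D(\psi^2v_I)}|\lesssim\ell\|\psi g_I\|\,(\ell\|\psi Dv_I\|+\|\psi v_I\|)$.
Together with \eqref{coer} this gives
\[
\frac d{dt}\|\psi v_I\|^2+\gamma\ell^2\|\psi Dv_I\|^2\le2\ip{L^If}{\psi^2v_I}+C\|(v,g)\|_{k;\lambda}^2+C\ell^2\sum_{|J|<|I|}\|\psi Dv_J\|^2 .
\]
Integrate in time. The last sum is controlled by induction on $|I|$.
\end{proof}

\subsection{Normal derivative estimates}

\begin{lem}\label{normal}
Let $U\in H$, $W=DU$, $\eta=\curl U-KU$, and $j\in\{0,1\}$. Then
\begin{equation}\label{n1}
\|D^jW\|_k\lesssim\|D^j\eta\|_k+\|U\|\qquad(k\le m-1).
\end{equation}
If $U$ depends on time, then
\begin{equation}\label{n2}
\tn{D^jW}_\lambda\lesssim\tn{D^j\eta}_\lambda+\|(U,\pl_tU)\| .
\end{equation}
\end{lem}

\begin{proof}
For $k\ge1$ we have $\|KU\|_k\lesssim\|W\|_{k-1}$. So Proposition \ref{hodge} and induction give
\begin{equation}\label{n0}
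\|W\|_k\lesssim\|\eta\|_k+\|U\|\qquad(k\le m).
\end{equation}
In the collar $\pl_i=Z_i+n_i\pl_n$. Hence, for $v=u$ or $B$, the quantities $n\times\pl_nv$ and $n\cdot\pl_nv$ differ from $\curl v$ and $\dv v=0$ by combinations of the $Z_rv$. Outside the collar $\pl_i=\rho^{-1}Z_{3+i}$. Thus $W$ is a combination of $\eta$, $U$ and the $Z_rU$ with $C^m$ coefficients. Applying $D^j$ we get
\[
\|D^jW\|_{k;\lambda}\lesssim\|D^j\eta\|_{k;\lambda}+\|D^jU\|_{k+1;\lambda}\qquad(k\le m-1).
\]
For $\lambda=1$ the last term is $\lesssim\|W\|_{k+j}$, and \eqref{n0} gives \eqref{n1}. For general $\lambda$ it is $\lesssim\|D^jW\|_{k+1}$, by Proposition \ref{trace}. The same bounds hold for $\pl_tU$. Each weighted order in $\tn\cdot_\lambda$ is lower than the corresponding unweighted one, so \eqref{n2} follows from \eqref{n1}.
\end{proof}

\subsection{Nonlinear and pressure estimates}

Let $\Lambda=\|W\|_{1,\infty}+\|\pl_tW\|_{L^\infty}$ and $\widehat W=(W,\,u\cdot n/\rho,\,B\cdot n/\rho)$. By Proposition \ref{trace}, each norm $\|\cdot\|_{k;\lambda}$ or $\|\cdot\|_{k,\infty}$ of $\pl_t^i\widehat W$ is controlled by the same norm of $\pl_t^iW$. By \eqref{vgrad}, $\T$ is a combination of the $Z_r$ with coefficients of the form $c\widehat W$.

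\begin{lem}\label{nonlin}
For $w\in H^1$,
\begin{equation}\label{skew}
|\ip{\T w}{\psi_\lambda^2w}|\lesssim\Lambda\|\psi_\lambda w\|^2 .
\end{equation}
For each triple in \eqref{list} and $|I|\le k$,
\begin{equation}\label{prod}
\|\psi_{\lambda'}[L^I\pl_t^i,\T]\eta\|+\|\pl_t^i(Q,\T U)\|_{k;\lambda'}+\|\pl_t^i(\T\eta)\|_{k-1;\lambda'}\lesssim\Lambda\tn W_\lambda .
\end{equation}
\end{lem}

\begin{proof}
We have $\T w\cdot w=\dv\big((w_1\cdot w_2)B-\frac12|w|^2u\big)$. Integrate by parts. There is no boundary term, $\nabla\psi_\lambda$ is parallel to $n$, and $|u\cdot n|+|B\cdot n|\lesssim\Lambda\rho$. So \eqref{psi} gives \eqref{skew}.

By Leibniz' rule and $\eta=cW$, every function measured in \eqref{prod} is bounded pointwise by a sum of products
\begin{equation}\label{terms}
|Z^J\pl_t^i\widehat W|\,|Z^{J'}\widehat W|,\qquad|J|+|J'|\le k+1,\quad|J|\le k,\quad|J'|\le k+i .
\end{equation}
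For the commutator this holds because the terms with $k+1$ conormal derivatives on $\pl_t^i\eta$ cancel. If one factor is $\widehat W$ itself, we bound it by $\Lambda$. Otherwise we use Proposition \ref{moser}. For $i=0$ we apply it at order $k-1$ to $Z_r\widehat W$ and $Z_s\widehat W$, and get $\Lambda\|W\|_{k;\lambda'}$. For $i=1$ we apply it at order $k$ to $\pl_t\widehat W$ and $Z_s\widehat W$, and get $\Lambda(\|\pl_tW\|_{k;\lambda'}+\|W\|_{k+1;\lambda'})$. Since $m-1\ge4$, both are $\lesssim\Lambda\tn W_\lambda$.
\end{proof}

The pressure enters \eqref{fg} only through $\pl_tU$, that is, through the projection in \eqref{Ut}.

\begin{lem}\label{press}
$\tn{\pl_tU}_\lambda\lesssim\Lambda\tn W_\lambda+\ell^2\tn{DW}_\lambda$.
\end{lem}

\begin{proof}
The term $\kappa\curl\eta$ in \eqref{Ut} clearly satisfies this bound. Let $\|f\|_*=\|f\|_{m-2}+\|\pl_tf\|_2$. Since $m-2\ge3$, Proposition \ref{trace} gives $\tn f_\lambda\lesssim\|Df\|_*$. By Proposition \ref{hodge},
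\[
\tn{PF}_\lambda\lesssim\|\curl F\|_*+\|F\|_*\lesssim\|\T\eta+Q\|_*+\|\T U\|_*+\ell^2\|DW\|_*,
\]
where we used $K\in C^m$. Now apply \eqref{prod} with the first two triples in \eqref{list}.
\end{proof}

\subsection{$L^\infty$ estimates and proof of Theorem \ref{apriori}}

Let $E=\sup_\lambda\tn W_\lambda$ and $\mathcal D_\lambda=\ell\tn{\nabla W}_\lambda$. Proposition \ref{sob}, applied to $W$, $Z_rW$ and $\pl_tW$, gives
\begin{equation}\label{Lam}
\Lambda\lesssim E+\mathcal D_\ell,\qquad\|W\|_{1,\infty}\lesssim E+\ell\|\nabla W\|_{2;\ell}.
\end{equation}
Both $\ell\|\nabla W\|_{2;\ell}$ and $\ell\|\pl_t\nabla W\|_{2;\ell}$ are at most $\mathcal D_\ell$, and $\int_0^T\mathcal D_\ell^2\le Y(T)$. So the embedding $H^1(0,T)\subset L^\infty(0,T)$ yields the second inequality in \eqref{Y}.

For each triple in \eqref{list}, apply Lemma \ref{lin}(ii) with the weight $\psi_{\lambda'}$ to $\pl_t^i\eta$. It solves \eqref{L} with data $\pl_t^i(f,g)$, where $f,g$ are given by \eqref{fg}, and
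\[
L^I\pl_t^if=\T L^I\pl_t^i\eta+[L^I\pl_t^i,\T]\eta+L^I\pl_t^i(Q-K\pl_tU).
\]
Use \eqref{skew} for the first term, and \eqref{prod} and Lemma \ref{press} for the others. All three lie in $L^2L^2$, because $\Lambda\in L^2(0,T)$ by \eqref{Lam}. Since $\tn G_\lambda\lesssim E$ and $\ell\le1$, we obtain
\[
\tn{\eta(t)}_\lambda^2+\ell^2\int_0^t\tn{D\eta}_\lambda^2\lesssim Y(0)+\int_0^t\big((1+\Lambda)E+\mathcal D_\lambda\big)E .
\]
The right side also bounds $\|(U,\pl_tU)(t)\|^2$, by Lemma \ref{press} and $\frac d{dt}\|(U,\pl_tU)\|^2\le2E\tn{\pl_tU}_\lambda$. By \eqref{Lam} and the Cauchy--Schwarz inequality in time, the integral on the right is $\lesssim\sqrt t\,Y(t)^{3/2}$. Now use \eqref{n2} and take the supremum over $\lambda$. This proves the first inequality in \eqref{Y}. \qed

\section{Proofs of Theorem \ref{thm1} and Theorem \ref{thm2}}\label{sec4}

It remains to bound $Y(0)$ and to produce a regular solution. Propositions \ref{moser} and \ref{trace} give
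\begin{equation}\label{tame}
\|\T\eta+Q\|_{k;\lambda}\lesssim\|W\|_{L^\infty}\|W\|_{k+1;\lambda}\qquad(k\le m-2).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
\emph{Step 1: the data.} In this step everything is evaluated at $t=0$. Let $\Theta=\Delta\curl U_0$, which does not depend on $\mu,\nu$. Then
\[
\pl_tU=P(\T U_0+\kappa\Delta U_0),\qquad\curl\pl_tU=\kappa\Theta+\T\eta+Q .
\]
Since $M_m(0)<\infty$ for one pair $\mu,\nu$, \eqref{tame} shows that $\Theta\in H^3_{co}$. By Proposition \ref{hodge}, $\|\pl_tW\|_3$ is then bounded uniformly over all pairs satisfying \eqref{munu}.

By \eqref{ell}, $\eta(0)$ is a time-independent solution of \eqref{L} with $f=-\kappa\Theta$ and $g=G(0)$. Lemma \ref{lin}(i) and \eqref{n1} give $DW\in H^3_{co}$. By Proposition \ref{trace}, $\|W\|_{3;\lambda}$ is bounded independently of $\lambda$. Finally, $\psi_\lambda\le\ell^{-1/2}$ and \eqref{tame} give
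\[
\|\pl_t\eta\|_{2;\lambda}\lesssim\ell^{3/2}\|\Theta\|_2+\|W\|_{L^\infty}\|W\|_{3;\lambda}+\|\pl_tW\|_2 .
\]
By \eqref{n2}, $Y(0)\le C_0$ with $C_0$ independent of $\mu,\nu$.

\medskip
\emph{Step 2: a local solution.} In Steps 2 and 3, constants may depend on $\mu,\nu$. On $H\cap H^1$ consider the form
\[
\ip{\kappa\eta}{\curl v}+\ip{\kappa\curl(KU)}v=\ip{\kappa\curl U}{\curl v}+2\mu\int_{\pl\Omega}\big(\alpha u-(\nabla n)u\big)\cdot v_1 .
\]
It is symmetric in $(U,v)$. By \eqref{hodge0} and the trace inequality it is closed and bounded below, so it defines a self-adjoint operator $A$ on $H$. For $U$ in the domain of $A$, the choice $v=P\phi$ with arbitrary $\phi\in H^1$ shows that
\[
\kappa\curl\eta=AU-\kappa P\curl(KU),\qquad\eta\times n|_{\pl\Omega}=0 .
\]
Since $\dv\eta=-\dv(KU)$, \eqref{hodge0} gives $\eta\in H^1$ and $U\in H^2$. If $AU\in H^1$, it gives $\eta\in H^2$ and $U\in H^3$. So the domain of $A$ consists of the fields in $H\cap H^2$ that satisfy \eqref{bc}, and our problem is
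\[
\pl_tU+AU=P\T U,\qquad U(0)=U_0 .
\]
For any solution with $M_m(T)<\infty$, this equation bounds $AU(t)$ in $L^2$, which forces $U_0$ into the domain of $A$. This is the claim made in Remark \ref{rmk}.

Let $\mathcal E=C([0,t];H\cap H^1)\cap L^2(0,t;\operatorname{dom}A)$, $t\le1$. Given $U$ with $U(0)=U_0$ and $\pl_tU\in\mathcal E$, solve $\pl_t\widetilde U+A\widetilde U=P\T U$, $\widetilde U(0)=U_0$. By Step 1, $U_1:=\pl_t\widetilde U(0)\in H\cap H^1$. The spectral theorem and the bound $\|\pl_t(\T U)\|\le C\|U\|_{H^2}\|\pl_tU\|_{H^1}$ give
\[
\|\pl_t\widetilde U\|_{\mathcal E}\le C\|U_1\|_{H^1}+C\sqrt t\,\big(\|U_0\|_{H^2}+\|\pl_tU\|_{\mathcal E}\big)\|\pl_tU\|_{\mathcal E},
\]
and the corresponding bilinear bound for differences. The contraction principle yields a solution with $\pl_tU\in\mathcal E$, which continues as long as $\|U\|_{H^2}+\|\pl_tU\|_{H^1}$ stays bounded. Moreover $AU=P\T U-\pl_tU$ is continuous in $H^1$, so $U$ is continuous in $H^3$.

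\medskip
\emph{Step 3: the solution is regular.} On a compact interval of existence, $W$ is bounded and $W,\pl_tW\in X_0$. Suppose $W\in X_{k-1}$ with $1\le k\le m-1$. Then $W$ and $G$ lie in $L^2H^k_{co}$. By \eqref{tame}, $\T\eta+Q$ lies in $L^2H^{k-1}_{co}$. So does $\curl F$, and hence so does $\pl_tU$, by \eqref{Ut} and Proposition \ref{hodge}. Lemma \ref{lin}(i) gives $\eta\in X_k$, and \eqref{n1} gives $W\in X_k$. Thus $W\in X_{m-1}$. In particular $\|\widehat W\|_{3,\infty}\lesssim\|DW\|_4$ is square integrable in time, by Proposition \ref{trace} and \eqref{key} with $\ell=1$.

Next suppose $\pl_tW\in X_{k-1}$ with $1\le k\le3$. The products $|Z^J\pl_t\widehat W|\,|Z^{J'}\widehat W|$ with $|J|+|J'|\le k$ lie in $L^2L^2$. Indeed, the factors lie in $L^2L^2$ and $L^\infty L^\infty$ if $|J|=k$, and in $L^\infty L^2$ and $L^2L^\infty$ otherwise. So $\pl_t(\T\eta+Q)\in L^2H^{k-1}_{co}$. The preceding argument now applies to the time derivatives of \eqref{Ut} and \eqref{L}, and gives $\pl_tW\in X_k$. Thus $\pl_tW\in X_3$.

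\medskip
\emph{Step 4: conclusion.} Choose $T\le1$ with $\sqrt T\,(2C_1C_0)^{3/2}<C_0$. The function $Y$ is continuous, because the solution is regular and $\psi_\lambda\le\ell^{-1/2}$ for all $\lambda$. It starts below $2C_1C_0$, and by \eqref{Y} it cannot reach this value at a time $t\le T$. For fixed $\mu,\nu$ this bounds $\pl_tU$ in $L^\infty H^1\cap L^2H^2$, hence $U$ in $L^\infty H^2$. So the solution exists on $[0,T]$, with $Y(T)\le2C_1C_0$. Together with the second inequality in \eqref{Y}, this gives \eqref{main}.

If $U,U'$ are two solutions with $M_m(T)<\infty$, then $\ip{\T w}w=0$ for $w=U-U'$, and so
\begin{equation}\label{diff}
\frac12\frac d{dt}\|U-U'\|^2\le C\|\nabla U'\|_{L^\infty}\|U-U'\|^2-\ip{AU-AU'}{U-U'} .
\end{equation}
Since $A$ is bounded below, Gronwall's lemma gives $U=U'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
As in \cite{AK}, we show that the solutions form a Cauchy family. Let $U,U'$ correspond to two pairs $(\mu,\nu)$, $(\mu',\nu')$ satisfying \eqref{munu}, with operators $A,A'$. Then \eqref{diff} holds with $A'U'$ in place of $AU'$. By \eqref{main},
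\[
\int_0^T\|AU\|^2\lesssim\mu^2\int_0^T\|\nabla^2U\|^2\le C\mu,
\]
and likewise for $U'$. Gronwall's lemma gives $\sup_{[0,T]}\|U-U'\|^2\le C(\mu+\mu')$. So $U$ has a limit $U^0$ in $C([0,T];H)$ as $\mu\to0$, with the stated rate. The rate in $L^\infty$ follows from \eqref{main} and $\|f\|_{L^\infty}\lesssim\|f\|^{2/5}\|f\|_{W^{1,\infty}}^{3/5}$.

Since $U\to U^0$ uniformly and $\nabla U\rightharpoonup\nabla U^0$ weakly, the limit solves $\pl_tU^0=P\T U^0$, which is the ideal system. By this equation $\pl_tU^0$ is weakly continuous in $L^2$, so the bound on $M_m(T)$ passes to $U^0$ by weak lower semicontinuity. Uniqueness follows from \eqref{diff} with $A=0$.
\end{proof}

\end{document}
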